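# Zigzag persistence on graphs in O(m log n) time, and a matching lower bound for representatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a zigzag filtration of graphs with m insertions and deletions, grouped into T steps, with at most n vertices present at any time. We compute its barcode deterministically in O(m log(2 + nT/m)) time. This is O(m log n) for simplex-wise filtrations, and linear in the input size for explicitly listed snapshots. The best previous bound in terms of m was O(m log m). The algorithm also outputs representative 1-cycles as a straight-line program. We prove that such programs need size Ω(m log(nT/m)) in the worst case, so the algorithm is optimal for this task in all three parameters. The lower bound comes from the hyperbolic volume of covers of the figure-eight knot complement. Finally, we lower the online update time in dimension 1 from O(log⁴ n) to O(log² n).

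## 1. Introduction

A *zigzag filtration* is a sequence of finite simple graphs

∅ = G₀ ↔ G₁ ↔ ⋯ ↔ G_T.

Arrow t joins G_{t−1} to G_t. It either inserts or deletes a nonempty set of *cells* (vertices and edges). We use these parameters:

- m is the total number of cell insertions and deletions, called *updates*.
- n = max_t |V(G_t)|.
- N is the number of distinct cells that ever occur, so n ≤ N ≤ m.

The filtration is *simplex-wise* if T = m. Homology is over ℤ₂. We use the standard word RAM, with vertices named by O(log m)-bit integers.

### Previous results

For simplex-wise filtrations, Dey and Hou [1] compute the 0-dimensional barcode in O(m log² N + m log m) time and the 1-dimensional barcode in O(m log⁴ N) time.

Dey, Hou and Parsa [3], building on [2], compute both in O(m log m) time. To my knowledge this is the best published bound in terms of m, and it is still quoted in 2026 [4]. It does not subsume the O(m log⁴ N) bound when N is small. Other filtrations are handled by refining them to simplex-wise ones, which costs a logarithmic factor even when every graph is listed explicitly.

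Unlike [3], the algorithms of [1] work online. Substituting the data structure of [12] into [1] gives O(log⁴ N / log log N) amortized time per update in dimension 1.

### New results

From now on, a cell that is deleted and later reinserted counts as a new cell. Then Γ = ⋃G_t is a multigraph with at most m cells.

Explicit representative cycles can have total length of order mn, so we compress them. A *walk program* is a list of *lines*, each defining a walk in Γ in one of four ways:

- the trivial walk at a vertex;
- one oriented edge;
- the reverse of an earlier line;
- the concatenation of two earlier lines whose ends match.

The program *represents* the filtration if it designates one line for each 1-dimensional bar [b,d] so that both of the following hold.

1. The line is a closed walk freely homotopic in Γ to a simple cycle contained in all of G_b, …, G_d. In other words, backtracking is cancelled free of charge.
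2. For each t, the cycles of the bars containing t form a basis of H₁(G_t).

**Theorem 1.** Let S be the sum of |V(G_t)| over the insertion arrows t. The barcodes in dimensions 0 and 1, together with a representing walk program, can be computed deterministically in time

O(m log(2 + S/m)) ⊆ O(m log(2 + nT/m)).

**Theorem 2.** There are constants c, C > 0 with the following property. Let m, n, T be positive integers with n, T ≤ m and nT/m ≥ C. There is a filtration with at most m updates, at most T arrows and at most n vertices in each graph, for which every representing walk program has at least

c · m log(nT/m)

lines. If T = m, the filtration is simplex-wise.

Theorem 2 bounds the size of the output, so it holds for every algorithm, including randomized and offline ones. Reading the input takes Ω(m) time. Hence computing a barcode with a representing walk program has complexity Θ(m log(2 + nT/m)).

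**Corollary 3.** Barcodes can be computed within the following bounds.

- (a) O(m log(2+n)) for every graph filtration.
- (b) O(m log(2+δ)) if only δ arrows are deletions.
- (c) Linear time for the union zigzag or intersection zigzag of an explicitly listed sequence of graphs.
- (d) Linear time for H₀ of a zigzag of finite sets and arbitrary maps. This is the step for which the video pipeline of [5] uses [1].
- (e) O((m+k) log k) in dimension p−1, for a simplex-wise filtration of a complex of size k embedded in ℝ^p, with p fixed. The bound in [1] is O(m log² k + m log m + k log k).

**Theorem 4.** Suppose a simplex-wise filtration arrives online and the bound n is known. Each 1-dimensional bar can be reported as soon as it ends, deterministically, in O(log² n) amortized time per update.

**Scope.** Theorem 1 is never worse than the bounds of [1] and [3]. It is asymptotically better than O(m log m) exactly when log(2+S/m) = o(log m). For simplex-wise filtrations with n = m^{Ω(1)}, its worst case is still m log m. Theorem 2 shows that this is unavoidable when representatives are output as a walk program. I do not prove a superlinear lower bound for computing the barcode alone.

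**Credit.** The reduction to incremental spanning forests is from [2, 3]. Recursing on time while shrinking the forest is Eppstein's technique [6], and our sketches are the compressed path trees of [7]. Theorem 1 combines these with the observation that only the living vertices need to be kept as terminals. Theorem 2 is the main new argument. Theorem 4 is a short observation about the data structure of [11].

## 2. Reduction to spanning forests

If G_T ≠ ∅, append an arrow that deletes everything. This at most doubles m and changes no bar.

Each cell σ of Γ lies in G_t for t in an interval [a(σ), d(σ)]. Radix sorting builds Γ, a and d in O(m) time. Define the subgraphs

U_i = {σ : a(σ) ≤ i},  D_j = {σ : d(σ) ≥ j}.

Then G_t = U_t ∩ D_t. Let B be the multiset of pairs such that, for all i and j,

dim H₁(U_i ∩ D_j) = #{(a,d) ∈ B : a ≤ i, d ≥ j}.  (1)

It is unique by inclusion–exclusion, and Lemma 6 constructs it.

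**Proposition 5** (Dey and Hou [2, §3]). The 1-dimensional barcode consists of the intervals [a,d] for (a,d) ∈ B with a ≤ d. The 0-dimensional barcode consists of:

1. [d+1, a−1] for each (a,d) ∈ B with a > d;
2. [min a(σ), max d(σ)] for each component of Γ, where σ ranges over the component;
3. [b, b′−1] for each finite ordinary H₀-bar of U₀ ⊆ U₁ ⊆ ⋯ that is born in U_b and dies on entering U_{b′};
4. [b′+1, b] for each finite ordinary H₀-bar of D_T ⊆ D_{T−1} ⊆ ⋯ that is born in D_b and dies on entering D_{b′}.

This is the bijection of [2] with the barcode of the up-down filtration U₀ ⊆ ⋯ ⊆ Γ ⊇ ⋯ ⊇ D_T, written in our notation. In that filtration all H₁-maps are inclusions of cycle spaces. So the number of H₁-bars containing both U_i and D_j is the left side of (1). The statement in [2] is for simplex-wise filtrations. The general case follows by refining each arrow and restricting the bars to the original indices.

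We use two classical linear-time algorithms for the word RAM:

- Fredman and Willard [8] compute a minimum spanning forest with integer weights in deterministic linear time.
- Gabow and Tarjan [9] execute union–find operations in linear total time when the forest of unions is known in advance.

**Items 2–4 take O(m) time.** Item 2 is a graph search. For item 3, compute a minimum spanning forest of Γ under the weights a. Its intersection with each U_i has the same components as U_i. Process its edges in order of a with [9], storing the earliest birth in each set and applying the elder rule (compare [10]). Item 4 is symmetric.

It remains to find B and the representatives.

Order the edges by d, breaking ties in a fixed way. For an edge set Y, let Max(Y) be its maximum spanning forest in this order. Two standard facts are used:

- Max(Y) is obtained from Y by removing every edge that is least on some cycle of Y.
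- Max(Max(Y) ∪ Y′) = Max(Y ∪ Y′).

Let E_t be the set of edges with a(e) = t, and put

F_t = Max(E₁ ∪ ⋯ ∪ E_t) = Max(F_{t−1} ∪ E_t),  X_t = (F_{t−1} ∪ E_t) ∖ F_t.

The sets X_t are disjoint. For f ∈ X_t, write τ(f) = t, and let C_f be the unique cycle in F_t ∪ {f}.

**Lemma 6.** For all i and j, the cycles C_f with τ(f) ≤ i and d(f) ≥ j form a basis of H₁(U_i ∩ D_j).

*Proof.* Every edge e of C_f has a(e) ≤ τ(f). It also has d(e) ≥ d(f), because f is least on C_f. So the listed cycles lie in U_i ∩ D_j.

In any nonempty family of these cycles, choose C_f with τ(f) smallest. Since f ∉ F_t for t ≥ τ(f), no other cycle of the family contains f. Hence the cycles are independent.

The edges with d ≥ j form an upper segment of the order. By Kruskal's algorithm, the edges of F_i in D_j form a spanning forest of U_i ∩ D_j. The remaining edges of U_i ∩ D_j are exactly the listed f. So the number of listed cycles equals the dimension. ∎

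Thus B = {(τ(f), d(f))}. Taking i = j = t shows that the cycles C_f with τ(f) ≤ d(f) are valid representatives.

## 3. The algorithm

### 3.1 Sketches

Let F be a forest on V(Γ), and let R be a set of vertices. The *sketch* F⟨R⟩ is formed in two steps. First take R together with all F-paths between vertices of R. Then suppress every vertex of degree 2 that is not in R.

Every remaining vertex outside R has degree at least 3, so the sketch has at most 2|R| vertices. Its edges stand for internally disjoint paths of F. The *key* of a sketch edge is the least edge on its path. An ordinary edge is its own key.

We also apply Max and ⟨·⟩ to graphs with keyed edges. Max compares keys, and ⟨·⟩ gives a suppressed path its least key. Both operations take time linear in the size of their input, by [8] and by a tree traversal respectively. Vertices are renumbered locally using one global scratch array.

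**Lemma 7.** Let K = F⟨R⟩. Let Y be a set of edges outside F with all endpoints in R. Put K′ = Max(K ∪ Y) and F′ = Max(F ∪ Y).

- (a) The keys of the edges in (K ∪ Y) ∖ K′ are exactly the edges in (F ∪ Y) ∖ F′. The fundamental cycle of such an edge in K′ expands to the fundamental cycle of its key in F′.
- (b) K′⟨R′⟩ = F′⟨R′⟩ for every R′ ⊆ R.

*Proof.* Take a cycle of F ∪ Y, or a simple path of F ∪ Y with both ends in R. Removing its Y-edges leaves F-paths with ends in R. Therefore expanding sketch edges is a bijection from the cycles of K ∪ Y to the cycles of F ∪ Y. The same holds for simple paths with ends in R.

The least key of a cycle is the least edge of its expansion. Since Max removes exactly the edges that are least on some cycle, the first claim of (a) follows.

Consequently, an edge of K ∪ Y belongs to K′ exactly when its whole path belongs to F′. If it does not belong to K′, its path loses only its key. This proves the claim about fundamental cycles. It also shows that the K′-paths between vertices of R expand to exactly the F′-paths between vertices of R, which gives (b). ∎

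### 3.2 Recursion within a block

For an interval I = (s,u] of arrows, let m_I be its number of updates. Let E_I be the union of the E_t for t ∈ I, and let R_I be the set of endpoints of E_I.

The procedure Solve(I, K) is called on an interval with at least one insertion arrow, and with K = F_s⟨R_I⟩.

1. If I has exactly one insertion arrow t, compute Max(K ∪ E_t). Output the keys of the removed edges as X_t.
2. Otherwise split I into consecutive intervals I₁ and I₂ whose numbers of insertion arrows differ by at most one. Call

   Solve(I₁, K⟨R_{I₁}⟩) and Solve(I₂, Max(K ∪ E_{I₁})⟨R_{I₂}⟩).

Lemma 7(b), with Y = ∅ and with Y = E_{I₁}, shows that both calls receive the correct sketch. Lemma 7(a) shows that the output is correct.

Apart from its recursive calls, a call takes O(m_I) time. The intervals at any one depth are disjoint. So if I has at most L insertion arrows, Solve takes O(m_I log(2+L)) time.

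### 3.3 Passing between blocks

Put L = ⌈S/m⌉. Number the insertion arrows consecutively and group them by their numbers modulo L. Choose the group that minimizes Σ|V(G_t)|. This minimum is at most S/L ≤ m.

Cut the filtration just after each arrow of the chosen group. Each resulting *block* has at most L insertion arrows.

Process the blocks in order. At the start of a block I = (s,u], we hold the sketch F_s⟨V(G_s)⟩, which is initially empty.

1. Add the vertices inserted during I as isolated vertices. They are isolated in F_s, so the result is K = F_s⟨R⟩, where R consists of V(G_s) and the added vertices.
2. If I has an insertion arrow, call Solve(I, K⟨R_I⟩).
3. Pass Max(K ∪ E_I)⟨V(G_u)⟩ to the next block.

Every vertex present during I either was present in G_s or was inserted during I. Hence R contains both R_I and V(G_u). By Lemma 7(b), step 2 receives F_s⟨R_I⟩ and step 3 produces F_u⟨V(G_u)⟩.

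The block costs O(|V(G_s)| + m_I log(2+L)). By the choice of cuts, the terms |V(G_s)| sum to at most m. The total time is O(m log(2+S/m)).

### 3.4 Representatives

Store with every sketch edge a line that defines its path. When a path is suppressed, concatenate the lines of its edges, reversing them as needed.

In the base case of Solve, root each tree of Max(K ∪ E_t). For each vertex v, create a line ρ(v) for the path from its root to v. This takes O(1) new lines per vertex. For a removed edge from v to w, with line ω and key f, create the closed walk ρ(v) ω ρ(w)⁻¹. By Lemma 7(a), it is freely homotopic to C_f.

These steps increase the running time by a constant factor. Together with Section 2, this proves Theorem 1. ∎

### 3.5 Proof of Corollary 3

(a) We have T ≤ m.

(b) Append the final deletion if needed, and reverse time. There are now at most δ+1 insertion arrows, so S ≤ (δ+1)m.

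(c) Let Z be the input size. Radix sorting finds the updates in O(Z) time, and identity arrows are omitted. Both m and S are O(Z), and m log(2+S/m) = O(m+S).

(d) Replace each map φ: A → A′ by A ↪ Cyl(φ) ↩ A′. Here Cyl(φ) is the graph on A ⊔ A′ with edges {v, φ(v)}. The second inclusion induces an isomorphism on H₀, so restricting the bars to the original indices gives the required barcode. Again m and S are linear in the input size.

(e) Section 5 of [1] reduces the problem, in O(m + k log k) time, to H₀-barcodes of dual graph filtrations. These have O(k) vertices and O(m+k) updates in total. Apply (a). ∎

## 4. The lower bound

We build a filtration in which a staircase path sweeps across a grid. A short walk program for its cycles would give a short presentation of the fundamental group of a hyperbolic manifold of large volume. A theorem of Cooper rules this out.

### 4.1 Three cited facts

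Let ψ be the automorphism of the free group on x, y given by

ψ(x) = xyx,  ψ(y) = xy.

It is the square of the Fibonacci substitution x ↦ xy, y ↦ x. Its abelianization is the matrix A with columns (2,1) and (1,1). Put α = (3−√5)/2.

**Fact A** ([15, Chapter 2]). The infinite Fibonacci word xyxxyxyx… is the characteristic Sturmian word of slope α. That is, its prefix of length i contains exactly ⌊(i+1)α⌋ letters y. For j ≥ 1, both ψ^j(x) and ψ^j(y) are prefixes of it.

**Fact B** (classical; see [16]). The group

Π = ⟨x, y, g | g⁻¹xg = ψ(x), g⁻¹yg = ψ(y)⟩

is the fundamental group of the once-punctured torus bundle with monodromy A. This bundle is the figure-eight knot complement. It is a complete hyperbolic 3-manifold of volume 2.0298… > 2.

**Fact C** (Cooper [13] for closed manifolds; Delzant and Potyagailo [14, Theorem B] for finite volume). Let M be a complete orientable hyperbolic 3-manifold of finite volume. If π₁(M) has a finite presentation whose relators have total length Λ, then vol(M) ≤ πΛ.

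The inequality in [14] is stronger. It replaces Λ by a relative invariant that is at most the number of triangles in a triangulated presentation.

### 4.2 The gadget

Fix an integer q ≥ 3 and put j = ⌊log₃ q⌋. Read x and y as the steps (1,0) and (0,1) in the grid graph ℤ².

For p ∈ {0,…,q−1}² and z ∈ {x,y}, let W(p,z) be the grid path that starts at p and spells ψ^j(z). Its length is at least 2 and at most 3^j ≤ q.

For a lattice point v = (v₁,v₂), define its *level* |v| = v₁+v₂ and its *height* h(v) = α|v| − v₂. For real γ, let P_γ be the subgraph of the grid induced by

{v : 0 ≤ |v| ≤ 3q, γ ≤ h(v) < γ+1}.

Each level from 0 to 3q contains exactly one such point, and grid edges join consecutive levels. So P_γ has 3q+1 vertices and no cycle.

**Claim.** W(p,z) is contained in P_{h(p)−α}.

*Proof.* By Fact A, the point reached after i steps has height

h(p) + αi − ⌊(i+1)α⌋ = h(p) − α + frac((i+1)α).

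Its level lies between 0 and 3q. ∎

The gadget is the following simplex-wise filtration. Start from the empty graph, and visit the q² points p ∈ {0,…,q−1}² in increasing order of height. For each p:

1. Change the current graph into P_{h(p)−α}. First delete the cells that are not needed, edges before vertices. Then insert the missing cells, vertices before edges.
2. For z = x and then z = y, insert a new edge e(p,z) joining the two ends of W(p,z), and delete it at once. Call these edges *chords*.

At the end, delete all remaining cells.

Every graph of the gadget has at most 3q+1 vertices. A graph with no chord is a forest. The graph containing e(p,z) has exactly one cycle, namely W(p,z) ∪ e(p,z). So a representing walk program must contain a line freely homotopic to each of these 2q² cycles, in one of its two orientations.

We now count updates. A grid cell belongs to P_γ for an interval of values of γ, so it is inserted at most once. All vertices used have heights in (−q−1, q+1). Hence there are at most (3q+1)(2q+2) ≤ 9q² vertices and at most 18q² grid edges. Including the chords, the gadget has at most 60q² updates.

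**Lemma 8.** Suppose a walk program in the gadget has ℓ lines and contains a line freely homotopic to each cycle W(p,z) ∪ e(p,z). Then

ℓ ≥ q²(j − π)/(2π).

*Proof.*

**Step 1: a cover of large volume.** The group Π is the semidirect product of the free group on x, y with ⟨g⟩. Its subgroup generated by x, y and s = g^j has index j, and has the presentation

Π_j = ⟨x, y, s | s⁻¹zs = ψ^j(z) for z = x, y⟩.

Let Π_j act on the right on (ℤ/q)² by

v·x = v + (1,0),  v·y = v + (0,1),  v·s = A^j v.

The last map is a permutation because det A = 1. The relations hold as well. If **z** is the unit vector of the letter z, then

v·(s⁻¹zs) = A^j(A^{−j}v + **z**) = v + A^j**z** = v·ψ^j(z).

The action is transitive. Let Q be the corresponding connected q²-fold cover of the presentation complex of Π_j. Explicitly, Q has:

- vertex set (ℤ/q)²;
- three edges leaving each vertex, labelled x, y and s;
- for each vertex p and each z ∈ {x,y}, one 2-cell, bounded by the two paths from p that spell ψ^j(z) and s⁻¹zs.

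The group π₁(Q) has index jq² in Π. By Fact B, it is the fundamental group of a finite-volume hyperbolic 3-manifold M with

vol(M) > 2jq².  (2)

**Step 2: mapping the gadget into Q.** Map the union Γ of the gadget's graphs to the 1-skeleton Q¹ as follows. Reduce vertices and grid edges modulo q. Send the chord e(p,z), oriented away from p, to the three-edge path from p that spells s⁻¹zs. By the relation checked in Step 1, this path has the correct endpoint.

Under this map, the cycle W(p,z) ∪ e(p,z) goes to the boundary of the 2-cell indexed by (p,z). Every 2-cell of Q arises in this way.

**Step 3: a short presentation.** Build a 2-complex Q′ from Q¹ by processing the lines of the program in order. For each line, add one new edge joining the images of its endpoints. Also add one disc that equates the new edge with the definition of the line:

| Line | The new edge is equated with | Perimeter of the disc |
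|---|---|---|
| trivial walk | the constant path | 1 |
| grid edge | its image in Q¹ | 2 |
| chord | its image in Q¹ | 4 |
| reversal | the earlier line's edge, reversed | 2 |
| concatenation | the two earlier lines' edges in sequence | 3 |

The new edge occurs exactly once on the boundary of its disc. So the complex built so far collapses to Q¹. By induction, the collapse carries the edge of each line to the image of that line's walk, up to homotopy fixing the endpoints.

Finally, for each (p,z), take a line freely homotopic to W(p,z) ∪ e(p,z). Its edge is a loop. Attach a disc of perimeter 1 along that loop.

After the collapse, these last discs are attached along loops that are freely homotopic in Q¹ to the boundaries of the 2-cells of Q, up to orientation. Conjugating or inverting a relator does not change the group presented. Therefore π₁(Q′) ≅ π₁(Q) ≅ π₁(M).

Contracting a spanning tree of Q′ gives a presentation of π₁(M) whose relators have total length at most 4ℓ + 2q². By (2) and Fact C,

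2jq² < π(4ℓ + 2q²).

Rearranging proves the lemma. ∎

### 4.3 Proof of Theorem 2

Put λ = nT/m. Since n ≤ m, we have λ ≤ T. Choose

q = ⌊√(λ/60)⌋,  k = ⌊m/T⌋,  r = ⌊T/(60q²)⌋.

For C large enough, q ≥ 3. Also k, r ≥ 1.

Run k disjoint copies of the gadget in lockstep, so that each arrow performs one update in every copy. Repeat this r times, using fresh copies each time. The resulting filtration has:

- at most 60q²r ≤ T arrows;
- at most kT ≤ m updates;
- at most k(3q+1) ≤ (m/T)λ = n vertices at any time.

If T = m, then k = 1 and the filtration is simplex-wise.

Whenever chords are present, the current graph has exactly k simple cycles, one in each active copy. A basis made of simple cycles must contain all of them. So a representing walk program contains a line for every cycle W(p,z) ∪ e(p,z) of every copy.

Each line is a walk within one copy and depends only on lines in that copy. The program therefore splits into kr programs, and Lemma 8 applies to each. Since

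kr ≥ (m/2T) · T/(120q²) = m/(240q²),

the total number of lines is at least

m(⌊log₃ q⌋ − π)/(480π).

This is at least c · m log λ for suitable absolute constants c and C. ∎

## 5. The online algorithm

We now prove Theorem 4. Give each edge e the weight a(e), and let M_t be the *minimum* spanning forest of G_t.

**Reading off the bars.** Let s ≤ t. By (1) and Proposition 5, the number of 1-dimensional bars containing [s,t] is dim H₁(U_s ∩ D_t). The graph U_s ∩ D_t consists of the cells of G_t inserted by time s. By Kruskal's algorithm, this dimension is the number of edges of G_t ∖ M_t of weight at most s.

So the left endpoints of the bars containing t are exactly the weights of the non-forest edges of G_t.

The H₁-maps are injective, so an insertion ends no bar and a deletion starts none. Thus a deletion ends a bar exactly when some edge f leaves the set of non-forest edges. This happens when f is deleted or when f replaces a deleted forest edge. The bar then has left endpoint a(f). It therefore suffices to maintain M_t.

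**Maintaining the forest.** We use the decremental structure of Holm, de Lichtenberg and Thorup [11] on n reusable vertex slots. It gives each edge a level in {0,…,⌊log₂ n⌋}. Write M^i for the forest edges of level at least i. The invariants are:

1. The endpoints of each non-forest edge of level i are connected in M^i.
2. Each tree of M^i has at most n/2^i vertices.
3. The heaviest edge of each cycle has the lowest level on that cycle.

Their analysis shows the following. Suppose the forest is minimum and invariants 1–3 hold. Then their deletion routine removes an edge, finds the lightest replacement if one exists, and restores these conditions. It takes O(log² n) time, plus O(log n) time for each level increase. Levels never decrease.

This structure does not support arbitrary insertions. In our setting, however, an inserted edge e is heavier than all existing edges. Give e level 0. Add it to the forest if its endpoints are disconnected, and otherwise store it as a non-forest edge. This takes O(log n) time in their Euler-tour trees.

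The forest remains minimum, and invariant 1 holds by construction. Invariant 2 is trivial for i = 0, and M^i is unchanged for i ≥ 1. Every new cycle contains e, which is its heaviest edge and has level 0. So invariant 3 holds too.

Each inserted edge has its level increased at most log₂ n times. Hence m updates take O(m log² n) time. ∎

## References

1. T. K. Dey, T. Hou. Computing zigzag persistence on graphs in near-linear time. SoCG 2021. arXiv:2103.07353.
2. T. K. Dey, T. Hou. Fast computation of zigzag persistence. ESA 2022. arXiv:2204.11080.
3. T. K. Dey, T. Hou, S. Parsa. Revisiting graph persistence for updates and efficiency. WADS 2023. arXiv:2302.12796.
4. Linked barcode for persistence induced by filtrations. arXiv:2608.03765 (2026), Section 5.
5. D. Lanners. From frames to features: scalable zigzag persistence for binary video. arXiv:2606.30490 (2026).
6. D. Eppstein. Offline algorithms for dynamic minimum spanning tree problems. J. Algorithms 17 (1994).
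7. D. Anderson, G. Blelloch, K. Tangwongsan. Work-efficient batch-incremental minimum spanning trees with applications to the sliding window model. SPAA 2020. arXiv:2002.05710.
8. M. Fredman, D. Willard. Trans-dichotomous algorithms for minimum spanning trees and shortest paths. J. Comput. Syst. Sci. 48 (1994).
9. H. Gabow, R. Tarjan. A linear-time algorithm for a special case of disjoint set union. J. Comput. Syst. Sci. 30 (1985).
10. M. Glisse. Fast persistent homology computation for functions on ℝ. arXiv:2301.04745 (2023).
11. J. Holm, K. de Lichtenberg, M. Thorup. Poly-logarithmic deterministic fully-dynamic algorithms for connectivity, minimum spanning tree, 2-edge, and biconnectivity. J. ACM 48 (2001).
12. J. Holm, E. Rotenberg, C. Wulff-Nilsen. Faster fully-dynamic minimum spanning forest. ESA 2015. arXiv:1407.6832.
13. D. Cooper. The volume of a closed hyperbolic 3-manifold is bounded by π times the length of any presentation of its fundamental group. Proc. Amer. Math. Soc. 127 (1999), 941–942.
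14. T. Delzant, L. Potyagailo. On the complexity and volume of hyperbolic 3-manifolds. Israel J. Math. 193 (2013). arXiv:0811.4274.
15. M. Lothaire. *Algebraic Combinatorics on Words.* Cambridge University Press, 2002.
16. W. Thurston. *The Geometry and Topology of Three-Manifolds.* Princeton lecture notes, 1979.
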